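\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cir}{\mathbb{S}^1}
\newcommand{\pa}{\partial}
\newcommand{\ta}{\theta}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\cP}{(\mathcal{P})}
\newcommand{\DC}{(\mathcal{DC})}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Homogeneous singularities and a difference equation]
{Solvability of homogeneous planar vector fields through a difference equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Meziani's solvability theorem for planar complex vector
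fields with a homogeneous singularity. One integral formula reduces both the real
analytic and the smooth case to the equation $G(t)-G(t+\omega)=g(t)$. It also
shows that the Diophantine hypothesis can be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a complex vector field $L$ in the plane whose coefficients are smooth
off the origin and homogeneous of degree $\lam$, with $\re\lam>1$. Suppose that,
off the origin, $L$ is nowhere radial and is elliptic on a dense set. In
\cite{Mez}, motivated by work of Treves on linear singularities, Meziani attached
to $L$ a complex number $\mu$ and studied the equation
\begin{equation}\label{main}
Lu=f
\end{equation}
near the singular point. His main result says that, for a nonresonant pair
$(\mu,\lam)$, there is a distribution solution $u=w/r^{\lam-1}$, with $w$ bounded
near $0$ and smooth off $0$, in each of two cases:
\begin{itemize}
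\item[(a)] $f$ is real analytic and $(\mu,\lam)$ satisfies a Diophantine
condition $\DC$ \cite[Theorem 6.1]{Mez};
\item[(b)] $f$ is $C^\infty$ and $L$ satisfies the Nirenberg--Treves condition
$\cP$ off the origin \cite[Theorem 7.1; Theorem 8.2 for a bounded domain]{Mez}.
\end{itemize}

For (a), the proof in \cite{Mez} solves a periodic differential equation for each
Taylor term of $f$, turns the solutions into homogeneous distributions, and
estimates them and their derivatives in order to sum the series. For (b), it also
uses Borel's theorem, the local solvability theorem under condition $\cP$, a first
integral that is a homeomorphism, and the Cauchy--Riemann equation with $L^p$
data. The passage to a bounded domain uses hypocomplexity and a Cousin problem.
Later work on related equations \cite{CDM1,CDM2,Mez2} obtains H\"older continuous
solutions by estimating Cauchy type integral operators.

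Here we integrate once around the origin along the complex characteristics of
$L$. In the variable $t=\log r$, this replaces \eqref{main} by
\begin{equation}\label{intro}
G(t)-G(t+\om)=g(t),\qquad \om=2\pi i\mu,\quad g=r^{1-\lam}f,
\end{equation}
where the angle is only a parameter and the variable coefficients of $L$ have
disappeared. To solve \eqref{intro}, one writes $g$ as a superposition of
exponentials $e^{st}$ and divides each by $1-e^{\om s}$. In case (a) the
superposition is the Taylor series, and $G$ is holomorphic in a half plane. In
case (b) it is the Fourier integral, and $G$ is holomorphic in a strip; condition
$\cP$ keeps the characteristics inside that strip. Nothing is used beyond calculus,
power series and Fourier inversion for Schwartz functions.

Section 1 fixes the notation and disposes of the singular point, and section 2
contains the reduction. Cases (a) and (b) are proved in sections 3 and 4; a
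normalization in the printed statement of (b) needs a correction, explained in
Remark \ref{normal}. Section 5, which is not needed for these proofs, goes further.
It shows that the conclusions of (a) and (b) require only $\mu(\lam-1)\notin\Z$, and
that $\mu\ne0$ suffices if $w$ is allowed to grow like $\log r$.

\section{Preliminaries}

Let $L=A\pa_x+B\pa_y$, where $A,B\in C^\infty(\R^2\setminus\{0\})$ are positively
homogeneous of degree $\lam$ and $\ell=\re\lam>1$. In the coordinates
$(x,y)=(r\cos\ta,r\sin\ta)$, $t=\log r$, it takes the form
\begin{equation}\label{polar}
L=e^{(\lam-1)t}\bigl(p(\ta)\pa_\ta-iq(\ta)\pa_t\bigr),\qquad p,q\in C^\infty(\cir).
\end{equation}
We keep the standing assumptions of \cite{Mez}:
\begin{itemize}
\item[$(\mathcal C1)$] the zero set of $\re(q\bar p)$ has no interior point in $\cir$;
\item[$(\mathcal C2)$] $p$ has no zeros.
\end{itemize}
Condition $\cP$ in $\R^2\setminus\{0\}$ means that every point of $\cir$ has a
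neighborhood on which $\re(q\bar p)$ does not change sign. Put
\[
\psi(\ta)=\int_0^\ta\frac{q(\tau)}{p(\tau)}\,d\tau,\qquad
\mu=\frac{\psi(2\pi)}{2\pi},\qquad \om=2\pi i\mu,\qquad s_j=j+1-\lam .
\]
The pair $(\mu,\lam)$ is \emph{nonresonant} if $\mu s_j\notin\Z$ for every integer
$j\ge0$. It satisfies $\DC$ if, for some $c>0$,
\[
|1-e^{\om s_j}|\ge c^{\,j+1}\qquad (j\ge0).
\]

Let $N\ge0$ be the integer with $N+1<\ell\le N+2$. By homogeneity, $A$ and $B$ are
of class $C^{N+1}$ and their derivatives of order $\le N+1$ vanish at $0$. So, for a
test function $\Phi$, the function
${}^tL\Phi=-\pa_x(A\Phi)-\pa_y(B\Phi)$ belongs to $C^N_c$ and its derivatives of
order $\le N$ vanish at $0$. A distribution $u$ of order $\le N$ is a
\emph{distribution solution} of \eqref{main} if
$\langle u,{}^tL\Phi\rangle=\int f\Phi$ for all $\Phi$. The next lemma lets us work in
the punctured plane. Its proof is the usual regularization by subtraction of a
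Taylor polynomial (compare \cite[\S3.2]{Hor}).

\begin{lemma}\label{ext}
Let $D=D(0,\ep)$, $0<\ep\le\infty$, and $f\in C^0(D)$. Suppose that
$u\in C^\infty(D\setminus\{0\})$ satisfies $Lu=f$ in $D\setminus\{0\}$ and
$u=O(r^{1-\ell}|\log r|)$ as $r\to0$. Then $u$ extends to a distribution solution of
\eqref{main} in $D$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(D)$ equal to $1$ near $0$. For $\Psi\in C^N_c(D)$, let $T\Psi$
be its Taylor polynomial of degree $N-1$ at $0$ (zero if $N=0$), and set
\[
\langle u,\Psi\rangle=\int_D u\,(\Psi-\chi T\Psi)\,dx\,dy .
\]
Near $0$ the integrand is at most $C\|\Psi\|_{C^N}\,r^{-1}|\log r|$, so this extends
$u$ to a distribution of order $\le N$. For $\Psi={}^tL\Phi$ we have $T\Psi=0$. Off the
origin,
\[
f\Phi-u\,{}^tL\Phi=\pa_x(Au\Phi)+\pa_y(Bu\Phi).
\]
By the divergence theorem, the integral of the right side over $\{r>\eta\}$ is
$O(\eta^2|\log\eta|)$. Let $\eta\to0$.
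\end{proof}

\section{Reduction to a difference equation}

Given $f$, set
\[
g(t,\ta)=e^{s_0t}f(e^t\cos\ta,e^t\sin\ta),\qquad
k(\ta,\tau)=i\psi(\ta)-i\psi(\tau).
\]
Since $k(\ta+2\pi,\tau+2\pi)=k(\ta,\tau)$, the set
\[
K=\{k(\ta,\tau):\ \ta-2\pi\le\tau\le\ta\}\subset\C
\]
is compact. It contains $k(\ta,\ta)=0$ and $k(\ta,\ta-2\pi)=\om$.

\begin{proposition}\label{red}
Let $0<\ep\le\infty$, and let $S\subset\C$ be an open half plane or a closed strip of
positive width that contains $t+K$ for all $t<\log\ep$. Suppose that
$G(z,\ta)\in C^\infty(S\times\cir)$ is holomorphic in $z$ in the interior of $S$ and
that
\begin{equation}\label{diff}
G(t,\ta)-G(t+\om,\ta)=g(t,\ta)\qquad(t<\log\ep).
\end{equation}
Then
\begin{equation}\label{formula}
u(t,\ta)=\int_{\ta-2\pi}^{\ta}G\bigl(t+k(\ta,\tau),\tau\bigr)\,\frac{d\tau}{p(\tau)}
\end{equation}
is a smooth solution of $Lu=f$ in $D(0,\ep)\setminus\{0\}$.
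\end{proposition}

\begin{proof}
The substitution $\tau\mapsto\ta-\tau$ shows that $u$ is smooth and $2\pi$-periodic
in $\ta$. The operator $p(\ta)\pa_\ta-iq(\ta)\pa_t$ annihilates $t+k(\ta,\tau)$. Since
$\pa_{\bar z}G=0$ on $S$, it annihilates the integrand as well. Only the limits of
integration contribute, and
\[
(p\,\pa_\ta-iq\,\pa_t)u=G(t,\ta)-G(t+\om,\ta)=g(t,\ta).
\]
By \eqref{polar}, this is $Lu=f$.
\end{proof}

We will build $G$ from the functions
\begin{equation}\label{E}
E_s(z)=\frac{e^{sz}}{1-e^{\om s}}\quad(\mu s\notin\Z),
\qquad\text{for which}\qquad E_s(z)-E_s(z+\om)=e^{sz}.
\end{equation}
For $\mu\ne0$, the denominator is bounded away from zero on any set at positive
distance from $\mu^{-1}\Z$, because $e^\zeta$ is close to $1$ only if $\zeta$ is close
to $2\pi i\Z$.

\section{The equation with real analytic data}

This section proves case (a).

\begin{theorem}\label{analytic}
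Suppose that $(\mu,\lam)$ is nonresonant and satisfies $\DC$, and let $f$ be real
analytic at $0$. Then there are $\ep>0$ and a bounded
$w\in C^\infty([0,\ep)\times\cir)$ such that $u=w(r,\ta)/r^{\lam-1}$ is a distribution
solution of \eqref{main} in $D(0,\ep)$.
\end{theorem}

\begin{proof}
Write $f=\sum_{j\ge0}P_j$, with $P_j$ a homogeneous polynomial of degree $j$.
Analyticity gives $|P_j(X)|\le M^{j+1}|X|^j$ on $\C^2$ for some $M$. By $\DC$,
\[
F=\sum_{j\ge0}\frac{P_j}{1-e^{\om s_j}}
\]
is therefore holomorphic near $0\in\C^2$. Hence
\[
G(z,\ta)=e^{s_0z}F(e^z\cos\ta,e^z\sin\ta)=\sum_{j\ge0}P_j(\cos\ta,\sin\ta)\,E_{s_j}(z)
\]
is smooth, and holomorphic in $z$, for $z$ in a left half plane $S$. For small $\ep$,
this half plane contains $t+K$ whenever $t<\log\ep$, and \eqref{diff} follows from
\eqref{E}. Proposition \ref{red} gives the solution $u=r^{1-\lam}w$, where, with
$k=k(\ta,\tau)$,
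\[
w(r,\ta)=\int_{\ta-2\pi}^{\ta}e^{s_0k}\,F(re^k\cos\tau,re^k\sin\tau)\,\frac{d\tau}{p(\tau)} .
\]
This function is smooth up to $r=0$, and so is bounded after decreasing $\ep$.
Lemma \ref{ext} finishes the proof.
\end{proof}

\section{The equation with smooth data under condition $\cP$}

This section proves case (b), in the whole plane at once. Of the nonresonance
conditions, only the one with $j=0$ is used.

\begin{theorem}\label{smooth}
Suppose that $L$ satisfies condition $\cP$ in $\R^2\setminus\{0\}$ and that
$\mu(\lam-1)\notin\Z$. For every $f\in C_c^\infty(\R^2)$, equation \eqref{main} has a
distribution solution $u=w/r^{\lam-1}$ in $\R^2$, with
$w\in C^\infty((0,\infty)\times\cir)$ and
\begin{equation}\label{asym}
w(r,\ta)=f(0)\,v(\ta)+O(r^a)
\end{equation}
for some $v\in C^\infty(\cir)$ and $a>0$. In particular, $w$ is continuous on
$[0,\infty)\times\cir$.
\end{theorem}

\begin{proof}
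The interiors of the sets $\{\re(q\bar p)\ge0\}$ and $\{\re(q\bar p)\le0\}$ cover $\cir$
by $\cP$ and are disjoint by $(\mathcal C1)$. So $\re(q/p)$ has one sign on the whole
circle, and it is not identically zero. For $\ta-2\pi\le\tau\le\ta$, the number
$\im k(\ta,\tau)=\int_\tau^\ta\re(q/p)$ thus lies between $0$ and $\im\om\neq0$. That is,
\[
\R+K\subset S:=\R+[0,1]\,\om .
\]

Choose $0<a<1$ so that $b=\re s_0+a$ is not an integer multiple of $\re(1/\mu)$.
The line $s=s_0+a+i\xi$, $\xi\in\R$, is then at positive distance from $\mu^{-1}\Z$.
On it $|1-e^{\om s}|$ is bounded below, and so $1+|e^{\om s}|\le C|1-e^{\om s}|$. For
$z=\rho+\sigma\om$ with $\rho\in\R$ and $0\le\sigma\le1$, we have
$|e^{sz}|=e^{b\rho}|e^{\om s}|^\sigma\le e^{b\rho}(1+|e^{\om s}|)$. Therefore
\begin{equation}\label{bound}
|E_s(z)|\le C'e^{b\re z}\qquad(z\in S,\ \xi\in\R).
\end{equation}

The function $e^{-at}\bigl(f(e^t\cos\ta,e^t\sin\ta)-f(0)\bigr)$ and all its derivatives
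in $(t,\ta)$ are $O(e^{(1-a)t})$ as $t\to-\infty$ and $O(e^{-at})$ as $t\to+\infty$. By
Fourier inversion it equals $\int e^{i\xi t}h(\xi,\ta)\,d\xi$, where every
$\pa_\ta^mh$ decreases rapidly in $\xi$, uniformly in $\ta$. Thus
\[
g(t,\ta)=f(0)\,e^{s_0t}+\int_\R e^{st}\,h(\xi,\ta)\,d\xi ,
\]
and we set
\begin{equation}\label{Gsmooth}
G(z,\ta)=f(0)\,E_{s_0}(z)+\int_\R E_s(z)\,h(\xi,\ta)\,d\xi .
\end{equation}
Since $\pa_z^nE_s=s^nE_s$, the bound \eqref{bound} allows differentiation under the
integral sign to any order. So $G$ is smooth on $S\times\cir$ and holomorphic in $z$ in
the interior of $S$. It satisfies \eqref{diff} by \eqref{E}, and Proposition
\ref{red} applies with $\ep=\infty$. The first term of \eqref{Gsmooth} contributes
$f(0)r^{s_0}v(\ta)$ to $u$, where
$v(\ta)=\int_{\ta-2\pi}^\ta E_{s_0}(k(\ta,\tau))\,d\tau/p(\tau)$. The second contributes
$O(r^b)$, by \eqref{bound}. This gives \eqref{asym}, and Lemma \ref{ext} finishes the
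proof.
\end{proof}

\begin{remark}
If $\Omega$ is any bounded open set and $f$ is smooth near $\overline\Omega$, multiply
$f$ by a cutoff function equal to $1$ near $\overline\Omega$. Theorem \ref{smooth} then
gives a solution in $\mathcal D'(\Omega)\cap C^\infty(\overline\Omega\setminus\{0\})$.
We thus recover \cite[Theorem 7.1]{Mez} on every disc, and \cite[Theorem 8.2]{Mez}
without $\DC$. The latter is all that the Riemann--Hilbert application in
\cite[Theorem 8.3]{Mez} needs from the inhomogeneous equation. The boundary value
problem for $Lu=0$ is not revisited here.
\end{remark}

\begin{remark}\label{normal}
The statement of \cite[Theorem 7.1]{Mez} includes the normalization $w(0,\ta)=0$. By
\eqref{asym}, our solution satisfies it when $f(0)=0$. When $f(0)\ne0$, no solution
does. Indeed, off the origin, $L(r^{s_0}w)=f$ reads
\begin{equation}\label{weq}
p\,\pa_\ta w-iq\,(\pa_tw+s_0w)=f .
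\end{equation}
If $w\to0$ uniformly as $t\to-\infty$, replace $t$ by $t-n$ and let $n\to\infty$. In the
sense of distributions, the left side tends to $0$ and the right side to $f(0)$.
\end{remark}

\begin{remark}
That a sign condition gives bounds such as \eqref{bound}, uniform in the frequency, is
a familiar idea for periodic vector fields; see Hounie \cite{Hou} and Bergamasco
\cite{Ber}. For an exponential right side, \eqref{formula} reduces to the usual periodic
solution of a linear differential equation, used in those papers and in
\cite[\S5]{Mez}. Integration along complex characteristics, and the solution of a
difference equation in a strip by the Fourier transform, are both classical.
\end{remark}

\section{Solvability without arithmetic conditions}

Any $\om$-periodic function can be subtracted from $E_s$, and a suitable one cancels
a small denominator. Correcting the terms of a series by periodic functions is the
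device of Hurwitz \cite{Hur} for difference equations with entire data. Put
\[
J=\int_0^{2\pi}\frac{e^{-is_0\psi(\tau)}}{p(\tau)}\,d\tau\quad\text{if }\mu s_0\in\Z,
\qquad J=0\quad\text{if }\mu s_0\notin\Z .
\]

\begin{theorem}\label{general}
Let $\mu\ne0$. Suppose that $f$ is real analytic at $0$, or that $f$ is smooth near $0$
and $L$ satisfies condition $\cP$ in $\R^2\setminus\{0\}$. Then \eqref{main} has a
distribution solution $u=w/r^{\lam-1}$ near $0$, smooth off $0$, with
\begin{equation}\label{log}
w=f(0)\Bigl(v(\ta)-\frac{J}{\om}\,e^{is_0\psi(\ta)}\log r\Bigr)+O(r^a)
\end{equation}
for some $v\in C^\infty(\cir)$ and $a>0$. A solution with $w$ bounded and smooth off $0$
exists near $0$ if and only if $f(0)J=0$.
\end{theorem}

\begin{proof}
Take first $f=1$. If $\mu s_0\notin\Z$, use $G=E_{s_0}$ in Proposition \ref{red}.
Otherwise use $G=-ze^{s_0z}/\om$, which also satisfies \eqref{diff}, and note that
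$e^{is_0\psi}$ is then $2\pi$-periodic. In both cases \eqref{formula} gives \eqref{log}
with no remainder, and Lemma \ref{ext} applies. By linearity we may now assume that
$f(0)=0$. The proof of Theorem \ref{smooth} then makes no use of $E_{s_0}$, and it
settles the smooth case.

For the analytic case, let $\delta=\min(1/4,1/|\om|)$. If $s$ is at distance at least
$\delta$ from $\mu^{-1}\Z$, put $E_s^*=E_s$. Otherwise write $s=n/\mu+d$, with $n\in\Z$
and $|d|<\delta$, and put
\[
E^*_s(z)=\frac{e^{sz}-e^{nz/\mu}}{1-e^{\om s}}=e^{sz}\,\frac{1-e^{-dz}}{1-e^{\om d}},
\]
with the limiting value $-ze^{sz}/\om$ when $d=0$. Since $e^{nz/\mu}$ has period $\om$,
we still have $E_s^*(z)-E_s^*(z+\om)=e^{sz}$. The inequalities
$|1-e^{\om d}|\ge|\om d|/4$ and $|1-e^{-dz}|\le|d|\,|z|\,e^{|z|/4}$ give
\[
|E_s^*(z)|\le Ce^{|z|/2}\,|e^{sz}|\qquad\text{for all }s,z\in\C .
\]
With $P_j$ as in section 3, choose $M_1$ so that
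$|P_j(\cos\ta,\sin\ta)|\le M_1^{j+1}$ for complex $\ta$ with $|\im\ta|<1$. For these
$\ta$, and for $z$ in the half plane $M_1|e^z|<1/2$, the series
\[
G(z,\ta)=\sum_{j\ge1}P_j(\cos\ta,\sin\ta)\,E^*_{s_j}(z)
\]
converges locally uniformly. Its sum is holomorphic in $(z,\ta)$, satisfies
\eqref{diff} for small $\ep$, and is bounded by $C'e^{|z|/2}|e^{(s_0+1)z}|$. For
$z\in t+K$ and $t\to-\infty$ this bound is $O(r^{1/2}|r^{s_0}|)$. Proposition \ref{red}
and Lemma \ref{ext} give a solution with $w=O(r^{1/2})$.

It remains to exclude a bounded $w$ when $f(0)J\ne0$. In that case $e^{-is_0\psi}$ is
periodic. Multiply \eqref{weq} by $e^{-is_0\psi}/p$ and integrate in $\ta$. The function
$m(t)=\int_0^{2\pi}\psi'e^{-is_0\psi}w\,d\ta$ satisfies
\[
-i\,m'(t)=\int_0^{2\pi}\frac{f\,e^{-is_0\psi}}{p}\,d\ta\ \longrightarrow\ f(0)J
\qquad(t\to-\infty).
\]
So $m$ is unbounded, and hence so is $w$.
\end{proof}

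\begin{remark}
The logarithm does occur. With $\zeta=x+iy$, the vector field
$L=|\zeta|^2\pa_{\bar\zeta}$ has $\lam=2$, $p=q=ie^{i\ta}/2$, $\mu=1$ and $J=-4\pi i$. The
equation $Lu=1$ has the solution $u=2\zeta^{-1}\log|\zeta|$, in agreement with
\eqref{log}. Note also that Theorem \ref{general} does not assert that $w$ is smooth up
to $r=0$. That stronger property is what $\DC$ provides in Theorem \ref{analytic}.
\end{remark}

\end{document}
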